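# Six capacity regions for two unicast flows over acyclic binary linear deterministic networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Kamath and Tse proved that a layered binary network with unit channel gains and two unicast flows has one of five capacity regions. We remove both the layering and the unit-gain assumptions. Every acyclic binary linear deterministic network with block-processing relays and unit min-cuts has one of exactly six capacity regions, and an explicit polynomial-time criterion says which. The new region has sum capacity 5/3. The converse covers all codes, including nonlinear ones.

## 1. Introduction

**Model.** A network is a finite directed acyclic graph with a binary matrix $G_{vu}$ on each edge $u\to v$. Node $v$ receives $\sum_uG_{vu}X_u$, where $X_u$ is sent by $u$ [2]. The network is *scalar* if each node sends one bit per channel use and receives the XOR of its parents' bits. Two sources send independent messages to their respective destinations. Let $\mathcal C$ be the capacity region under vanishing error probability.

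Nodes act in topological order, and each may apply any function to the whole block it has received. This is the usual delay-free convention for acyclic networks. On layered networks it is equivalent to strictly causal relaying, by pipelining, so it extends the model of [1]. For strictly causal relays on a non-layered graph, we claim our regions only as outer bounds.

Define the following subsets of $\mathfrak S=[0,1]^2$:
$$\mathfrak T:R_1+R_2\le1,\qquad \mathfrak T_{12}:2R_1+R_2\le2,\qquad \mathfrak T_{21}:R_1+2R_2\le2,$$
$$\mathfrak P:R_1+R_2\le\tfrac32,\qquad \mathfrak Q:R_1+R_2\le\tfrac53 .$$

**Previous results.**

- Acyclic wired networks with unit min-cuts have region $\mathfrak T$ or $\mathfrak S$ (Wang and Shroff [3]; see also [4]).
- For layered scalar networks, the regions are exactly $\mathfrak T,\mathfrak T_{12},\mathfrak T_{21},\mathfrak P,\mathfrak S$ (Wang, Kamath and Tse [1]). That paper announces, without proof, an extension to matrix gains.
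- The same five regions describe the degrees of freedom of generic layered Gaussian networks (Shomorony and Avestimehr [5]). The value $5/3$ occurs in a non-layered Gaussian example of Gou, Wang and Jafar [6].
- At unrestricted rates, two-unicast is as hard as general multiple unicast [7].

To our knowledge, no classification was known for non-layered networks with broadcast and superposition.

**Theorem 1.** *Consider any acyclic binary linear deterministic network in which each source can communicate with its own destination at positive rate.*

1. *The set $\mathcal C\cap[0,1]^2$ is one of $\mathfrak T,\mathfrak T_{12},\mathfrak T_{21},\mathfrak P,\mathfrak Q,\mathfrak S$. In particular this determines $\mathcal C$ whenever both min-cuts equal one.*
2. *The region is computable in polynomial time, and linear codes approach all its points.*
3. *All six regions occur, but $\mathfrak Q$ never occurs in a layered network.*

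This contains the five-region theorem of [1] and its extension to matrix gains, with an independent proof. The roots defined below generalize the critical nodes of [1], and our first rule generalizes its omniscient nodes. The use of extension fields and interference neutralization also follows [1].

Sections 2–6 treat scalar networks. Section 7 deduces the general case.

## 2. The criterion

### Signals and linear codes

Delete the relays that no source reaches, and number the others $1,\dots,n$ topologically. Let $L$ be the $\mathbb F_2$-space with basis $a,b,x_1,\dots,x_n$, representing the transmissions of the two sources and the relays. Its elements are *signals*. The *lead* $\ell(z)$ is the largest $t$ such that $x_t$ occurs in $z$, or $0$ if there is none.

Relay $t$ observes a signal $y_t\ne0$ with $\ell(y_t)<t$. The destinations observe $d_1,d_2$. The *mirror* of a statement exchanges the two users.

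A subspace $N$ is *closed* if $y_t\in N$ implies $x_t\in N$. The *relays of $N$* are those with $y_t\in N$. Write $\operatorname{cl}$ for the smallest closed subspace containing given signals. Write $\operatorname{cl}^*$ when we also impose the decoding rules $d_1\in N\Rightarrow a\in N$ and $d_2\in N\Rightarrow b\in N$.

Put $\mathcal A=\operatorname{cl}(a)$ and $\mathcal B=\operatorname{cl}(b)$. By hypothesis, $d_1\notin\mathcal B$ and $d_2\notin\mathcal A$. Relays of $\mathcal A$ or $\mathcal B$ are *pure*, and the others are *mixed*. We number the pure relays first.

A linear code assigns each relay a *gain* $\alpha_t$, either a scalar or a square matrix over a field of characteristic two. Each signal $z$ then has a vector $\hat z=(z^a,z^b)$, determined linearly by
$$\hat a=(1,0),\qquad \hat b=(0,1),\qquad \hat x_t=\alpha_t\hat y_t .$$
A *solution* is a code with $d_1^b=d_2^a=0$ and $d_1^a,d_2^b$ invertible. It achieves $(1,1)$.

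Infinite fields are allowed. Indeed, take the ring generated by the coefficients of a scheme and the inverses of the finitely many determinants it needs. Reducing modulo a maximal ideal gives the same scheme over some $\mathbb F_{2^j}$, and one symbol of that field takes $j$ channel uses.

The *generic code* has independent scalar indeterminates as gains. Put $z\wedge w=z^aw^b+z^bw^a$. Two signals are *parallel*, written $z\parallel w$, if this vanishes generically.

We often use the following observation.

**Peeling.** Suppose $s=\ell(z)>0$, the gain $\alpha_s$ is an indeterminate, and $\hat z$ lies in a subspace independent of $\alpha_s$. Then the vectors of $z+x_s$ and $y_s$ lie in that subspace. To see this, set $\alpha_s=0$ and $\alpha_s=1$.

In particular, nonzero signals have nonzero generic vectors. For $z\neq 0$, let the *class* $[z]$ be the subspace of signals parallel to $z$.

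**Lemma 1.**

(a) *Each class has a unique nonzero element $w$ of least lead, its* root. *It is the only signal whose closure is the class.*

(b) *For a root $w$, the generic polynomials $w^a,w^b$ are coprime over $\overline{\mathbb F}_2$.*

(c) *Let $N\ne L$ be closed. There are scalar gains and $(\lambda,\mu)\ne(0,0)$ over $\overline{\mathbb F}_2$ such that $N=\{z:\lambda z^a+\mu z^b=0\}$. The gains of the relays of $N$ can be chosen arbitrarily.*

*Proof.* (a) Two signals of equal positive lead have a sum of smaller lead, and $a,b,a+b$ are pairwise nonparallel. This gives uniqueness of $w$. The class is closed, and peeling and induction put it inside $\operatorname{cl}(w)$. Nonzero elements of $\operatorname{cl}(z)$ have lead at least $\ell(z)$, so no other signal generates the class.

(b) Let $\pi$ be irreducible with last variable $\alpha_t$. We claim that if $\pi$ divides both entries of $\hat z\ne0$, then $z\parallel y_t$. Clearly $s=\ell(z)\ge t$. If $s=t$, then $\hat z/\pi$ is independent of $\alpha_t$, and comparing coefficients of $\alpha_t$ proves the claim. If $s>t$, then $\pi$ divides the vectors of $z+x_s$ and $y_s$, and we use induction. Since $\ell(y_t)<\ell(z)$, such a $z$ is not a root.

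(c) Choose an $\mathbb F_2$-linear map $\psi:L\to\overline{\mathbb F}_2$ with kernel $N$. Put $(\lambda,\mu)=(\psi(a),\psi(b))$, and put $\alpha_t=\psi(x_t)/\psi(y_t)$ whenever $y_t\notin N$. By induction, $\psi(z)=\lambda z^a+\mu z^b$. ∎

Thus $[a]=\mathcal A$ and $[b]=\mathcal B$. If $z$ has root $w$, then in every code $\hat z=h\hat w$, where $h$ is a fixed nonzero polynomial in the gains of the relays of $[w]$. These relays all come after $\ell(w)$. If $z\ne w$ and $u=\ell(z)$, then $u$ is a relay of $[w]$ and
$$h=h'+\alpha_uh'',\qquad \hat y_u=h''\hat w. \tag{1}$$
Here $h',h''$ involve only earlier gains of the class, and $h''$ is a nonzero polynomial. **Whenever $h''$ is invertible, we can prescribe $h$ by choosing $\alpha_u$.**

Let $r_i$ be the root of $d_i$, and write $\hat d_i=p_i\hat r_i$.

### The six rules

A signal $z$ is *tight* if $\operatorname{cl}^*(z,w')=L$ for some signal $w'$.

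A signal $r$ is *$a$-split* if $r=z+A$, where $A\in\mathcal A$ and $z\notin\mathcal A$ is not a root. We call $z$ the *core* of $r$, and the root of $z$ its *base*.

Suppose $u$ is the last relay outside $\mathcal A$ that occurs in $r$. Then $r$ is $a$-split exactly when $r\in[y_u]+\mathcal A$. The decomposition is unique because $[y_u]\cap\mathcal A=0$.

Write $r\rightsquigarrow w$ if $r$ is $a$-split with a tight core and base $w$.

**Theorem 2.** *The capacity region of a scalar network is given by the first rule that applies.*

| Rule | Condition | Region |
|---|---|---|
| 1 | $d_2\in\operatorname{cl}(r_1,a)$, or the mirror | $\mathfrak T$ |
| 2 | $r_1\rightsquigarrow b$ | $\mathfrak T_{12}$ |
| 3 | The mirror of rule 2 | $\mathfrak T_{21}$ |
| 4 | $r_1\rightsquigarrow w$ with $d_2\in\operatorname{cl}(w,a)$; or the mirror; or $(r_1+\mathcal A)\cap(r_2+\mathcal B)$ contains a tight signal | $\mathfrak P$ |
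| 5 | $r_1\rightsquigarrow w\rightsquigarrow w_1$ with $d_2\in\operatorname{cl}(w_1,a)$, or the mirror | $\mathfrak Q$ |
| 6 | Always | $\mathfrak S$ |

## 3. Each rule gives an outer bound

Take any sequence of reliable codes, which we may assume deterministic. Regard signals as random blocks, divide entropies by the block length, and omit $o(1)$ terms. Every signal has entropy at most one. By Fano's inequality, a set of signals determines its $\operatorname{cl}^*$, and $R_1\le H(a)$, $R_2\le H(b)$.

Put $\delta_1=1-H(a)$, $\delta_2=1-H(b)$ and $\delta=\delta_1+\delta_2$. We have three basic bounds:

- $H(r_1\mid a)\le\delta_1$, because $r_1$ determines $a$.
- If $d_2\in\operatorname{cl}(w,a)$, then $H(w\mid a)\ge1-\delta_2$, because $(w,a)$ determines $b$.
- If $z$ is tight, then $H(z)\ge1-\delta$, because $2-\delta=H(a,b)\le H(z)+1$.

If $r\rightsquigarrow w$ with core $z$, then $z$ is a function of $w$. Hence
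$$H(r\mid a)=H(z)-I(z;a)\ge1-\delta-I(w;a)\ge H(w\mid a)-\delta. \tag{2}$$
Applying (2) zero, one and two times gives $\delta\ge1$, $2\delta\ge1$ and $3\delta\ge1$. These are the bounds of rules 1, 4 and 5.

In rule 2 we have $I(b;a)=0$, so (2) gives $\delta_1\ge1-\delta$, and therefore $2R_1+R_2\le2$.

Finally, let $E\in(r_1+\mathcal A)\cap(r_2+\mathcal B)$ be tight. Independence of $a,b$ gives $I(E;a)\le H(E\mid b)$, so
$$1-\delta\le H(E)\le H(E\mid a)+H(E\mid b)\le\delta .$$
This completes the outer bounds.

## 4. Basic achievability tools

Time sharing achieves $\mathfrak T$. **Throughout Sections 4–6, assume that rule 1 fails and that $(1,1)\notin\mathcal C$.** In particular, there is no solution.

For $r\notin\mathcal A+\mathbb F_2b$, let $u$ be the last relay outside $\mathcal A$ occurring in $r$. Let $G_b(r)$ be the code with
$$\alpha_u=(r+x_u)^b(y_u^b)^{-1}$$
and all other gains indeterminate. Let $G_a(r)$ be the mirror construction.

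**Lemma 2.** *In $G_b(r)$, we have $z^b=0$ exactly when $z\in\operatorname{cl}(r,a)$. If $r$ is a root, then $r^a\ne0$.*

*Proof.* The signals with zero $b$-part form a closed subspace containing $r$ and $a$. For the converse, discard basis elements in $\mathcal A$ and use induction on the lead. Add $r$ if the lead is $u$, and peel otherwise.

If $r$ is a root, then $r\wedge y_u$ is generically nonzero and does not involve $\alpha_u$. Thus $\hat r\ne0$. ∎

Since rule 1 fails, $r_1\notin b+\mathcal A$. So either $r_1=a$, or $G_b(r_1)$ is defined and satisfies
$$d_1^b=0,\qquad d_1^ad_2^b\ne0. \tag{3}$$
The mirror also holds. If $r_1=a$, then $G_a(r_2)$ is a solution, or the generic code is one when $r_2=b$. Hence $r_1\ne a$, and likewise $r_2\ne b$.

**Lemma 3.** *If $r_2\notin\mathcal A+\mathcal B$, then $(1/2,1)\in\mathcal C$.*

*Proof.* The relay $v=\ell(r_2)$ is mixed. In slot 1 use $G_a(r_2)$ with indeterminates $\beta$. In slot 2 use $G_b(r_1)$ with independent indeterminates $\alpha$. Neither is a solution, so $d_1^b(\beta)\ne0$ and $d_2^a(\alpha)\ne0$.

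Source 1 sends $\xi,c\xi$, and source 2 sends $\zeta_1,\zeta_2$. In slot 2, relay $v$ adds its slot-1 reception $q_a\xi+q_b\zeta_1$ to its transmission. Here $q_aq_b\ne0$, since the gains before $v$ are generic in slot 1.

Let $\eta_i$ be the slot-2 transfer coefficient from $x_v$ to $d_i$. Then $\eta_2=p_2(\alpha)\ne0$. Choose $c=\eta_2q_a/d_2^a(\alpha)$. This cancels $\xi$ at destination 2, which decodes $\zeta_1,\zeta_2$.

Destination 1 receives
$$d_1^a(\beta)\xi+d_1^b(\beta)\zeta_1,\qquad (m+\eta_1)q_a\xi+\eta_1q_b\zeta_1,$$
where $m=\eta_2d_1^a(\alpha)/d_2^a(\alpha)\ne0$. If these combinations were dependent, then $\eta_1\ne0$ and
$$1+\frac m{\eta_1}=\frac{q_b\,d_1^a(\beta)}{q_a\,d_1^b(\beta)} .$$
The left side lies in $\mathbb F_2(\alpha)$ and differs from $1$. The right side lies in $\mathbb F_2(\beta)$ and differs from $0$. This is impossible, so destination 1 decodes $\xi$. ∎

We use the Nullstellensatz in this form: if an irreducible polynomial $\pi$ does not divide $f$, then some point has $\pi=0\ne f$.

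**Lemma 4.** *Suppose $z\ne0$ is not a root, $d_1\in\operatorname{cl}(z,a)$ and $d_2\notin\operatorname{cl}(z,a)$. Then $z$ is tight.*

*Proof.* Use the notation (1). The space $\operatorname{cl}(z)$ is spanned by $z$ and the outputs of its relays, all later than $u$. Deleting those relays and $u$ makes $L/\operatorname{cl}(z)$ the signal space of a smaller network, the *quotient*.

A code with $\hat z=0$ has $d_1^b=0$ and induces a code of the quotient. Conversely, a scalar code of the quotient with $h''\ne0$ lifts to such a code, by $\alpha_u=h'/h''$.

Let $w'$ be the root of $d_2$ in the quotient, with $\hat d_2=p\hat w'$. Then $d_2\in\operatorname{cl}(z,w')$. If $d_1$ belongs to $N=\operatorname{cl}(z,w',b)$, then $z$ is tight. Suppose it does not.

Lemma 1(c) gives a point $\alpha^0$ at which $N$ is exactly the set of signals with zero $a$-part. We may arrange $h=0$ there. If $w\notin N$, this follows from $z^a=0\ne w^a$. If $w\in N$, the gains of $[w]$ are free. So $\alpha^0$ gives a code of the quotient with $w'^a=0\ne d_1^a$.

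If $w'^a$ is the zero polynomial, the generic code of the quotient lifts to a solution. Otherwise, take an irreducible factor $\pi$ of $w'^a$ vanishing at $\alpha^0$. It does not divide $d_1^a$. It does not divide $w'^b$, by Lemma 1(b), or $p$, which involves only later gains. If also $\pi\nmid h''$, the Nullstellensatz gives a solution.

It remains to treat $\pi\mid h''$. Then $\pi$ involves only gains of $[w]$. Keep these gains as in $\alpha^0$ and make all others indeterminate. We still have $\hat z=0$ and $w'^a=0\ne d_1^a$.

In the quotient, the root $w'$ depends on a gain later than $\ell(w)$, so $w'\nparallel w$. The nonzero polynomial $w'\wedge w$ involves no gain of $[w]$, because changing such a gain changes every vector by a multiple of $\hat w$. Hence $w'^b\ne0$ in our code. Also $p\ne0$, since its gains belong to a different class. This is again a solution, a contradiction. ∎

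**Lemma 5.** *Suppose $\ell(r_1)=\ell(r_2)=u$ is mixed and $E=r_1+A=r_2+B$, with $A\in\mathcal A$ and $B\in\mathcal B$. Then $E$ is tight.*

*Proof.* Since rule 1 fails, $A,B\ne0$. Let $Y$ be the root of $y_u$, with $\hat y_u=h''\hat Y$. Suppose $N=\operatorname{cl}^*(E,Y)\ne L$, and apply Lemma 1(c). At the resulting point, $E\wedge Y=0$.

If $a\notin N$, then $A\notin N$, so $A^a\ne0$. If $a\in N$, the gains of $\mathcal A$ are free, and we choose them so that $A^a\ne0$. Similarly we arrange $B^b\ne0$. The gains of $[Y]$ are free, so we also arrange $h''\ne0$.

Pass to an irreducible factor of $E\wedge Y$ through this point, or to the generic code if $E\wedge Y$ is identically zero. Lemma 1(b) then gives a point with
$$E\wedge Y=0,\qquad \hat Y\ne0,\qquad h''A^aB^b\ne0 .$$
Choose $\alpha_u$ so that $\hat E=0$, and choose the later gains so that $p_1p_2\ne0$. This is a solution, a contradiction. ∎

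## 5. Roots that do not split

Scalar gains are not sufficient in this section; Section 7 gives an example. We use the following classical result.

**Amitsur's theorem** [8]. *Over an infinite field, the algebra generated by two or more generic $2\times2$ matrices has no zero divisors. Inverting its nonzero central elements gives a division ring $D$ of matrices over the rational function field of their entries.*

Take the ground field $\overline{\mathbb F}_2$, and take independent generic matrices as gains. Peeling and Lemma 2 hold for left $D$-subspaces, with the same arguments. Two nonzero signals have left-proportional vectors exactly when they are parallel. One direction follows from Lemma 1(a), and the other by specializing to scalar matrices.

**Lemma 6.** *Let $a,Y,w$ be pairwise nonparallel. Suppose that, for generic matrix gains, signals $P,Q$ and an element $\rho\in D$ satisfy*
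$$\hat P+\rho\hat Y\in D\hat w,\qquad Q^b+\rho Y^b=0. \tag{4}$$
*Then some $c\in[Y]$ satisfies $P+c\in[w]$ and $Q+c\in\mathcal A$. If $w=b$, it suffices to assume the analogue of (4) for the generic scalar code.*

*Proof.* We may assume that $Y,w$ are roots and that the relays of $\mathcal A$ are numbered first. Eliminating $\rho$ and specializing to scalars gives
$$(P\wedge w)\,Y^b=Q^b\,(Y\wedge w). \tag{5}$$
By (5), either of $P\in[Y]+[w]$ and $Q\in[Y]+\mathcal A$ implies the conclusion. Suppose both fail.

Three moves preserve our assumptions: adding an element of $[w]$ to $P$, adding an element of $\mathcal A$ to $Q$, and adding the same element of $[Y]$ to both while adjusting $\rho$. Use them to minimize the largest lead $t$ among $P,Q,Y,w$.

If $t=0$ or $x_t\in\mathcal A$, then $Q,Y\in\mathcal A+\mathbb F_2b$, so $Q\in[Y]+\mathcal A$. Hence $t>0$, and $S=y_t$ has $S^b\ne0$.

Regard (5) as an identity in $\alpha_t$ over the field of earlier gains. We use one observation. If $r$ is a root of lead $t$, then $r+x_t\nparallel S$. Consequently, nonparallel signals $F,F'$ of smaller lead give nonproportional affine polynomials $F\wedge r$ and $F'\wedge r$.

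*Case 1: $x_t$ occurs in neither $Y$ nor $w$.* Compare coefficients of $\alpha_t$ in (5). If $x_t$ occurs only in $P$, we get $S\parallel w$. If it occurs only in $Q$, we get $S^b=0$. If it occurs in both, we get $(S\wedge Y)w^b=0$, so $S\parallel Y$. Each possibility lets a move delete $x_t$, contradicting minimality.

*Case 2: $x_t$ occurs in $w$ but not in $Y$.* Remove it from $P$ by adding $w$ if necessary. By (5), $Y\wedge w$ divides $P\wedge w$. They are nonproportional, so $Y\wedge w$ is constant, which means $S\parallel Y$. Comparing coefficients now gives $P\wedge Y=\epsilon(Y\wedge w)$, where $\epsilon\in\mathbb F_2$ is the coefficient of $x_t$ in $Q$. Thus $P+\epsilon w\in[Y]$, a contradiction.

*Case 3: $x_t$ occurs in $Y$ but not in $w$.* Remove it from $P$ by the third move. Now $Y\wedge w$ divides the nonproportional polynomial $Y^b=Y\wedge a$. So it is constant, and $S\parallel w$. Comparing coefficients gives $P\wedge w=\epsilon(Y\wedge w)$. Thus $P+\epsilon Y\in[w]$, a contradiction.

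These cases use only (5), and they cover $w=b$.

*Case 4: $x_t$ occurs in both $Y$ and $w$.* Remove it from $Q$ and then from $P$. Put $E=Y+w$. By (5), the nonconstant polynomial $Y^b$ divides $E\wedge Y$. The observation gives $E\in\mathcal A$. Then (5) reads $P\wedge w=Q^bE^a$. This is constant, so $P\parallel S$.

Return to matrix gains. We have $w^b=Y^b$ and $\hat P+\rho\hat E\in D\hat w$. Put
$$\sigma=(S^b)^{-1}S^a=(P^b)^{-1}P^a,\qquad C=(P^b)^{-1}Q^b .$$
Equating left ratios gives
$$C(w^b)^{-1}E^a=(w^b)^{-1}(w^a+w^b\sigma). \tag{6}$$
The matrices $C$, $E^a$ and $w^a+w^b\sigma$ do not depend on $\alpha_t$, whereas $w^b$ ranges over all matrices as $\alpha_t$ varies. Taking $w^b=I$ gives $w^a+w^b\sigma=CE^a$. So $C$ commutes with every invertible matrix and is scalar.

Suppose $P+Q\notin\mathcal A$. Then $P^b,Q^b,(P+Q)^b$ are nonzero scalar multiples of one another. The three signals are distinct and nonzero modulo $\mathcal A$, so some relay outside $\mathcal A$ occurs in them. The last such relay is absent from exactly one of them. Varying its gain fixes that $b$-part and moves the others over all matrices, which is impossible.

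Hence $P+Q\in\mathcal A$ and $C=I$. Now (6) gives $Y^a=Y^b\sigma$, so $Y\parallel S$. This contradicts that $Y$ is a root of lead $t$. ∎

**Proposition 7.** *If $u=\ell(r_1)<v=\ell(r_2)$ are mixed, then $r_1$ is $a$-split.*

*Proof.* Suppose not, and work in $G_b(r_1)$ over $D$.

First, no nonzero signal has zero vector. By peeling, such a signal $z$ of least lead would have lead $u$. Then $z+x_u\in[y_u]$. Also $z+r_1$ has smaller lead and zero $b$-part, so it belongs to $\mathcal A$. This would make $r_1$ split.

Next we prove the following claim.

> For every line $\Lambda\ne D\hat a$, the signals with vectors in $\Lambda$ lie in a single class.

Let $w$ be a nonzero such signal of least lead, and let $z$ be another, of lead $s>\ell(w)$. If $s\ne u$, peeling gives $\hat y_s\in\Lambda$. If $s=u$ and $\hat y_u\notin\Lambda$, apply Lemma 6 with
$$P=z+x_u,\qquad Q=r_1+x_u,\qquad Y=y_u .$$
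It shows that $r_1$ is split, which is false. So $\hat y_s\in\Lambda$ always, and induction gives $z\in\operatorname{cl}(w)$. The claim follows.

In particular, the signals with zero $a$-part are exactly $\mathcal B$, so $y_v^a\ne0$. By (3), $r_2^b\ne0$. Since the root $r_2$ is not parallel to $y_v$, the claim gives $\hat r_2\notin D\hat y_v$.

Choose $\alpha_v$ so that $r_2^a=0$. Then $r_2^b\ne0$, so $d_2^a=0\ne d_2^b$. We still have $d_1^b=0$. By the induction of Lemma 2, the signals with zero $a$-part are now exactly $\operatorname{cl}(r_2,b)$. Since rule 1 fails, $d_1^a\ne0$. This is a solution, a contradiction. ∎

**Proposition 8.** *If $\ell(r_1)=\ell(r_2)=u$ is mixed, then $r_1$ is $a$-split, or $r_2$ is $b$-split, or $r_1+r_2\in\mathcal A+\mathcal B$.*

*Proof.* Suppose all three fail. Let $Y$ be the root of $y_u$. Choose $c\in[Y]$ to minimize the largest lead $t$ among
$$P=r_1+c,\qquad Q=r_2+c,\qquad Y.$$
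Then $t<u$ and $\ell(c)=u$. Relay $t$ is mixed, $P\notin[Y]+\mathcal A$, and $Q\notin[Y]+\mathcal B$. Put $S=y_t$.

Applying (1) to $c$, we have
$$\hat r_1=\hat P+\rho\hat Y,\qquad \hat r_2=\hat Q+\rho\hat Y,$$
and we may prescribe $\rho$ when $h''$ is invertible. We keep all gains other than $\alpha_t,\alpha_u$ generic. Thus $p_1,p_2$ are invertible, and so is $h''$ unless $S\in[Y]$. In the first three cases we work over $D$.

*Case 1: $x_t$ is absent from $Y$ and occurs in exactly one of $P,Q$, say $P$.* Put $\rho=Q^a(Y^a)^{-1}$. Then $r_2^a=0\ne r_2^b$. Choose $\alpha_t$ so that $r_1^b=0$.

Suppose $S\notin[Y]$. If $r_1^a=0$, then $\widehat{P+x_t}+\rho\hat Y\in D\hat S$. The mirror of Lemma 6 gives $Q\in[Y]+\mathcal B$, which is false. So we have a solution.

Suppose $S\in[Y]$. Then $r_1^a\ne0$ because $P\notin[Y]$, and it remains to check $h''\ne0$. If $h''=0$, peeling $y_u$ gives $z\in[Y]$ of lead $t$ with $\hat z=0$. Then $\ell(P+z)<t$ and $\widehat{P+z}+\rho\hat Y\in D\hat a$. The mirror of Lemma 6 again gives $Q\in[Y]+\mathcal B$. So here too we have a solution.

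In the next two cases, $x_t$ is absent from $P+Q$, whose vector therefore has two nonzero entries. It suffices to solve $(Q^a,P^b)=\rho\hat Y$, since then $r_1^a=(P+Q)^a$ and $r_2^b=(P+Q)^b$.

*Case 2: $x_t$ is absent from $Y$ and occurs in both $P,Q$.* Minimality gives $S\notin[Y]$. The required equation prescribes $\rho\hat Y+\alpha_t\hat S$. It is solvable because $\hat Y,\hat S$ form a basis.

*Case 3: $x_t$ occurs in $Y$ but not in $P+Q$.* Replacing $c$ by $c+Y$ if necessary, assume it is absent from $P,Q$. With $Y_0=Y+x_t$, write
$$(Q^a,P^b)=\rho\hat Y_0+\beta\hat S .$$
If $\rho=0$, Lemma 6 with the signals $S,b$ in place of $Y,w$ gives $P+Q\in\mathcal A+\mathcal B$. So $\rho\ne0$, and $\alpha_t=\rho^{-1}\beta$ gives a solution.

*Case 4: $x_t$ occurs in both $Y$ and $P+Q$.* Replacing $c$ by $c+Y$ if necessary, assume it is absent from $P$ and from $Q'=Q+Y$.

Take the gains before $t$ to be scalar indeterminates, generating a field $F$ over $\mathbb F_2$. Define the nonzero elements
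$$p=P^bS^a/S^b,\qquad q=Q'^a,\qquad \kappa=(Y\wedge S)/S^b .$$
For invertible $\rho$, choose $\alpha_t$ so that $Y^b=\rho^{-1}P^b$. Then $r_1^b=0$ and $Y^a=\rho^{-1}p+\kappa$. Therefore
$$\begin{aligned}
r_1^a&=\rho\kappa+P^a+p,\\
\rho\,r_2^b&=\rho(Q'^b+P^b)+P^b,\\
\rho\,r_2^a&=\rho^2\kappa+\rho(\kappa+p+q)+p .
\end{aligned}\tag{7}$$
If the last quadratic has a zero outside $F$, that zero gives a solution. Otherwise its zeros $\lambda_1,\lambda_2$ lie in $F$. They differ from $0$ and $1$, so they are nonconstant.

Use $m$ slots. Give the earlier relays diagonal gains, with independent copies of the indeterminates in each slot. Each $f\in F$ becomes a diagonal matrix with entries $f^{(i)}$. Equations (7) remain valid for any invertible matrix $\rho$.

As in aligned interference neutralization [9], we confine the interference to one dimension. Take new indeterminates $\tau_i$, and put
$$s_i=1+\tau_i(\lambda_1^{(i)}+\lambda_2^{(i)}),\qquad
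\Delta_{ii}=\tau_i,\qquad
\Delta_{ij}=\frac{s_i}{\lambda_2^{(i)}+\lambda_1^{(j)}}\quad(i\ne j).$$
The $(i,j)$ entry of $I+\Delta\lambda_1+\lambda_2\Delta$ is $s_i$, so this matrix has rank at most one.

For every $f\in F$, the matrix $\Delta+f$ is invertible. Indeed, the coefficient of $\tau_1\cdots\tau_m$ in its determinant is $1$ if $\lambda_1=\lambda_2$. Otherwise it is a Cauchy determinant on distinct parameters, multiplied by nonzero row factors.

Set $\rho=\lambda_1+\Delta^{-1}$. For $f,g\in F$ not both zero,
$$\rho f+g=\Delta^{-1}\bigl(f+\Delta(\lambda_1f+g)\bigr)$$
is invertible. Hence $\rho$, $r_1^a$ and $r_2^b$ are invertible. Moreover,
$$\rho\,r_2^a=\Delta^{-1}(I+\Delta\lambda_1+\lambda_2\Delta)\Delta^{-1}\kappa$$
has rank at most one. Projecting away this interference achieves $(1,1-1/m)$. Letting $m\to\infty$ gives $(1,1)\in\mathcal C$.

Every case contradicts our standing assumption. ∎

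## 6. The sixth region

**Proposition 9.** *Suppose $u=\ell(r_1)\le\ell(r_2)$ are mixed. Suppose $r_1=z+A$ is $a$-split with base $w$, and $d_2\notin\operatorname{cl}(w,a)$. Then the condition of rule 5 holds, and $(1,2/3),(2/3,1)\in\mathcal C$.*

*Proof.* Write $\hat z=h\hat w$ as in (1). Substituting for the relays after $u$ gives
$$\hat d_2=T\hat r_1+\hat e,\qquad \hat e=\sum_jm_j\hat e_j .$$
Here $T$ is a polynomial in the gains after $u$, the $m_j$ are distinct monomials in those gains, and the signals $e_j$ have lead less than $u$.

**Step 1: $T$ and $e^a$ are nonzero polynomials.** In $G_a(r_2)$ the gains before $u$ are generic, so $h''A^a\ne0$. If $T=0$ in this code, change $\alpha_u$ alone to make $h=0$. This leaves $\hat d_2$ and $p_1$ unchanged and gives a solution. Thus $T\ne0$ there, and $e^a=Tr_1^a\ne0$.

**Step 2: $w$ splits.** In $G_b(w)$, Lemma 2 gives $d_1^b=0$, $d_2^b\ne0$ and $w^a\ne0$. Changing $h$ affects no $b$-part. Choose $h$ so that $Tr_1^a=e^a$. This is a solution unless $e^a=0$. Hence every $e_j^a$ vanishes in $G_b(w)$.

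By Step 1, some $e_j$ lies outside $\mathcal B$. Take a signal $f\notin\mathcal B$ of least lead with $f^a=0$ in $G_b(w)$. By peeling, its lead is the relay $t$ whose gain was specialized. This relay is mixed, since gains of $\mathcal B$ do not affect $a$-parts.

Apply the scalar case of Lemma 6 with $P=f+x_t$, $Q=w+x_t$ and $Y=y_t$. It shows that $w=z_1+A_1$ is $a$-split. Its base $w_1$ is the root of $y_t$, so $w_1^aw_1^b\ne0$. Both $z$ and $z_1$ are tight by Lemma 4.

**Step 3: a normal form.** Write $\hat z_1=k\hat w_1$. The parameters $h,k$ can be prescribed independently through $\alpha_u,\alpha_t$. The code $G_b(w)$ is given by $k=0$. Steps 1 and 2 therefore give
$$\hat e=(0,\beta)+T'k\hat w_1,\qquad T'\ne0,$$
where $\beta,T'$ involve neither $\alpha_t$ nor $\alpha_u$.

Take $h=0$ and $k=TA^a/(T'w_1^a)$. Then $d_1^b=d_2^a=0$ and $d_1^a\ne0$. As there is no solution, $d_2^b=0$. This says
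$$\beta w_1^a=TA^aw_1^b. \tag{8}$$
Put $\lambda=A^a/w_1^a$, $\mu=A_1^a/w_1^a$ and $\nu=T'/T$. They are nonzero, since $r_1,w$ are roots and their cores are not. For all $h,k$, equation (8) gives
$$\hat w=k\hat w_1+\hat A_1,\qquad
\hat r_1=h\hat w+\hat A,\qquad
T^{-1}\hat d_2=h\hat w+(\lambda+\nu k)\hat w_1. \tag{9}$$
Thus $w_1^b$ divides $w_1^ad_2^b$ generically, and hence divides $d_2^b$ by Lemma 1(b). Lemma 1(c) now gives $d_2\in\operatorname{cl}(w_1,a)$. This proves the condition of rule 5.

**Step 4: a three-slot code.** Make all gains except $\alpha_t,\alpha_u$ diagonal, with independent indeterminates in the three slots. By superposition, (9) holds for arbitrary $3\times3$ matrices $h,k$. Put
$$U=\lambda^{-1}h\mu,\qquad V=\lambda^{-1}\nu k,\qquad \gamma=\lambda/(\mu\nu).$$
Rescale the source symbols by $w_1^a,w_1^b$, and divide the destination signals by $p_1\lambda$ and $T\lambda$. The transfer matrices $M_{ij}$ from source $j$ to destination $i$ become
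$$\begin{aligned}
M_{11}&=I+U+U\gamma V,&M_{12}&=U\gamma V,\\
M_{21}&=I+U+V+U\gamma V,\qquad&M_{22}&=I+V+U\gamma V .
\end{aligned}\tag{10}$$
Write $\gamma=\operatorname{diag}(\gamma_1,\gamma_2,\gamma_3)$. Its entries are independent copies of a nonzero rational function over $\mathbb F_2$. So either $\gamma=I$ or $\gamma_2\ne\gamma_3$. Take
$$U=\begin{pmatrix}0&0&0\\1&0&0\\f_2\gamma_2&f_2&f_3\end{pmatrix},\qquad
V=\begin{pmatrix}0&0&0\\1&1&0\\0&g_2&g_3\end{pmatrix},\qquad \sigma=f_3\gamma_3 .$$

- If $\gamma=I$, put $f_2=0$ and $f_3=g_2=g_3=1$.
- Otherwise, let $f_3$ be a new indeterminate, and put $f_2=1+\sigma$, $g_2=1+\gamma_2$ and $g_3=(1+f_3)/(1+\sigma)$.

In both cases, multiplication gives $M_{21}=\operatorname{diag}(1,0,0)$. Hence $M_{11}=M_{21}+V$ is triangular with nonzero diagonal $(1,1,g_3)$. The only nonzero row of $M_{12}$ is
$$(f_2\gamma_2,\ f_2\gamma_2+\sigma g_2,\ \sigma g_3).$$

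Source 2 sends a vector in the two-dimensional kernel of this row. Destination 1 then decodes three symbols. Destination 2 discards slot 1 and sees, without interference, the last two rows of $M_{22}=M_{21}+U$. Those two rows and the displayed row have determinant
$$f_3\bigl(f_2(\gamma_2+\gamma_3g_3)+\sigma g_2\bigr).$$
This equals $1$ in the first case and $f_3(\gamma_2+\gamma_3)$ in the second. So destination 2 decodes two symbols, and $(1,2/3)\in\mathcal C$.

Replacing $(U,V)$ by $(V^{\mathsf T},U^{\mathsf T})$ transposes $M_{12},M_{21}$, and exchanges and transposes $M_{11},M_{22}$. Exchanging the transposed precoders and decoders between the users gives $(2/3,1)$. ∎

### Proof of Theorem 2

If rule 1 applies, then $\mathcal C=\mathfrak T$. If $(1,1)\in\mathcal C$, then $\mathcal C=\mathfrak S$. Otherwise our standing assumptions hold.

The roots $r_1,r_2$ cannot both lie in $\mathcal A+\mathcal B$. If they did, their $a$-parts would involve only gains of $\mathcal A$, and their $b$-parts only gains of $\mathcal B$. Take the former gains from $G_a(r_2)$, the latter from $G_b(r_1)$, and generic mixed gains. By (3) and its mirror, this would be a solution.

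Suppose $r_1\in\mathcal A+\mathcal B$. Then $r_1$ is $a$-split with base $b$. Lemma 4 gives rule 2, and Lemma 3 gives $(1/2,1)$. Hence $\mathcal C=\mathfrak T_{12}$. The mirror case gives $\mathfrak T_{21}$.

Now suppose both leads are mixed. Lemma 3 and its mirror give $\mathfrak P\subseteq\mathcal C$. By Propositions 7 and 8, after possibly exchanging the users, one of the following holds.

- The leads are equal and $r_1+r_2\in\mathcal A+\mathcal B$. Lemma 5 gives rule 4, so $\mathcal C=\mathfrak P$.
- We have $\ell(r_1)\le\ell(r_2)$, and $r_1$ is $a$-split with base $w$. If $d_2\in\operatorname{cl}(w,a)$, Lemma 4 gives rule 4, so $\mathcal C=\mathfrak P$. Otherwise Proposition 9 gives $\mathcal C=\mathfrak Q$.

Thus $\mathcal C$ always equals the region of an applicable rule. Every applicable rule is an outer bound, and no region in the table is contained in an earlier one. So this is the first applicable rule. ∎

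## 7. Proof of Theorem 1

### Checking the rules

Closures and splittings are computed by linear algebra. The root of $z$ is either $z$ or some $y_t$. Among these candidates, it is the one of least lead whose closure contains $z$.

A witness $w'$ of tightness can always be chosen among $a,b,d_1,d_2,y_1,\dots,y_n$. To see this, suppose $N=\operatorname{cl}^*(z)\ne L$. If the coset $w'+N$ contains none of these signals, then $N+\mathbb F_2w'$ is closed under all the rules and misses $a$ or $b$. So $w'$ is not a witness.

The table can therefore be checked in polynomial time.

### Matrix gains

At rates at most one, each message fits into one bit stream, which we call $a$ or $b$. Model every transmit coordinate as a relay $x_t$ observing the subspace $I_t\subseteq L$ available at its node. Model each decoder as one more such relay, whose output is $d_i$. The resulting network has capacity region $\mathcal C\cap[0,1]^2$.

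Delete relays with $I_t=0$. Call $N$ closed if $I_t\subseteq N$ implies $x_t\in N$. The inequalities of Section 3 remain valid with this closure.

Let $\Sigma_t$ consist of a basis of $I_t$ and the sums of pairs of distinct basis elements. If $\Sigma_t$ lies in the union of two subspaces, then $I_t$ lies in one of them.

Build a scalar network with a relay $x_{t,y}$ observing each $y\in\Sigma_t$. Embed $L$ in its signal space by
$$x_t=\sum_{y\in\Sigma_t}x_{t,y}.$$
This construction has polynomial size and preserves layering. Every code of the scalar network is a code of the original.

For closed $N\subseteq L$, put $\widetilde N=N+\operatorname{span}\{x_{t,y}:y\in N\}$. For closed $N,N'$, we have
$$(\widetilde N+\widetilde N')\cap L=N+N'. \tag{11}$$
Indeed, modulo $N+N'$, an element on the left is a sum of signals $x_t$ with $\Sigma_t\subseteq N\cup N'$. Each such $x_t$ belongs to $N$ or to $N'$.

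Taking $N=N'$ shows that $\widetilde N$ is the scalar closure of $N$. So both $\operatorname{cl}$ and $\operatorname{cl}^*$ agree with their scalar versions on $L$.

Now consider the rule that applies to the scalar network. Its roots and tightness witnesses lie in $L$, by the preceding subsection. By (11) and uniqueness of the decompositions, so do its cores and the common signal in rule 4. Hence Section 3 proves the same outer bound for the original network, and the two regions coincide. This proves parts 1 and 2.

### Layered networks never give $\mathfrak Q$

The region $\mathfrak Q$ arises only through Proposition 9. In a layered network, every $y_t$ and $d_i$ involves a single layer, and so do their roots. The classes $[w]$ and $\mathcal A$ have bases of such signals. By uniqueness of $r_1=z+A$, the signal $A$ lies in the layer $j$ of relay $u$.

Thus $A^a$ has degree $j$ in the gains of $\mathcal A$. The signal $w_1$ lies in an earlier layer, so $w_1^a$ has degree less than $j$. But $\beta,T,w_1^b$ involve no gains of $\mathcal A$. This contradicts (8).

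### All six regions occur

Five occur in [1]. For the sixth, take the two-relay network
$$y_1=a+b,\qquad y_2=b+x_1,\qquad d_1=a+x_2,\qquad d_2=x_1+x_2 .$$
Here $d_1\rightsquigarrow y_2\rightsquigarrow y_1$. The cores are $x_2$ and $a+b+x_1$, with tightness witnesses $a+b$ and $d_2$. Since $\operatorname{cl}(y_1,a)=L$, rule 5 gives $R_1+R_2\le5/3$.

The transfer matrices are exactly (10), with $\gamma=I$, $U=\alpha_2$ and $V=I+\alpha_1$. So both corners are achieved by binary codes of length three, and $\mathcal C=\mathfrak Q$. This completes the proof of Theorem 1. ∎

**Remark: scalar gains do not always suffice for $(1,1)$.** Consider
$$y_1=a+b,\quad y_2=b+x_1,\quad y_3=a+x_1+x_2,\quad d_1=x_1+x_3,\quad d_2=b+x_2+x_3 .$$
Both $d_i$ are roots, neither splits, and none of rules 1–5 applies. Hence $\mathcal C=\mathfrak S$.

For scalar gains, put $\varepsilon=1+\alpha_2$. Then
$$d_1^a=d_2^a+\varepsilon\alpha_1,\qquad
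d_2^b=d_1^b+\varepsilon(1+\alpha_1),\qquad
d_1^b+d_2^a=\varepsilon(\alpha_1+\alpha_3).$$
A solution would have $\varepsilon\alpha_1(1+\alpha_1)\ne0$ and $\alpha_3=\alpha_1$. But then $d_1^b=\varepsilon\alpha_1(1+\alpha_1)\ne0$. So there is no scalar solution over any extension of $\mathbb F_2$, in contrast with the layered case of [1].
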